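\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Aut}{Aut}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}

\begin{document}

\title[Descendant sets as digraphs of words]{Descendant sets in distance transitive digraphs as digraphs of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amato and Evans proved that, in a distance transitive digraph with finite out-valency and no directed cycles, the descendant set of a vertex is determined by a parameter $k$ and a finite ball around its root. We give a short proof, in which the vertices are named by words so that a single recursion gives all the edges. It shows in addition that only finitely many descendant sets have a given out-valency and a given $k$. We also give a short proof of their partial converse, which realises suitable digraphs as descendant sets in primitive digraphs.
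\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
This note is about infinite digraphs of finite out-valency with large automorphism groups. The terms used here are defined in Section \ref{notation}.

Evans \cite{Evans} answered a question of Peter M. Neumann by constructing primitive, highly arc transitive digraphs with finite out-valency and infinite in-valency. There are continuum many countable digraphs of this kind \cite{EE}, but their descendant sets are far more restricted. Following work of M\"oller \cite{Moller}, Amato \cite{Amato} listed some properties of these descendant sets and conjectured that only countably many digraphs have them. Amato and Evans \cite{AE} proved the conjecture, in the wider setting of distance transitivity. Our main purpose is to give a simpler proof of their theorem \cite[Theorem 1.1]{AE}. We state it with an addition, the final sentence, which our proof supplies.

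\begin{theorem}\label{A}
Let $D$ be a distance transitive digraph of finite out-valency $m$ which has infinite in-valency or has no directed cycles, and let $\Gamma$ be its descendant set. There are natural numbers $k(\Gamma)$ and $M(\Gamma)$ which, together with the finite ball $\Gamma^{\leq M(\Gamma)}$, determine $\Gamma$ up to isomorphism among all such descendant sets. Moreover, $M(\Gamma)$ can be chosen to depend only on $m$ and $k(\Gamma)$, and these two numbers leave only finitely many possibilities for $\Gamma$.
\end{theorem}

Here $k(\Gamma)$ is the same invariant as in \cite{AE}. As in that paper, the argument applies to all digraphs satisfying three conditions G0, G1, G3, and shows that there are only countably many of them.

The proof in \cite{AE} develops an equivalence relation with a tree-like quotient. It colours the classes by isomorphism type, and uses a descending chain of permutation groups to correct an isomorphism between two balls so that it extends one level further. We need none of these steps. We name each vertex by a word whose first letter records the first out-vertex of the root from which it descends. By G3, this letter does not change along an edge starting at level $k$ or beyond. So the named ball of radius $k$ determines the whole digraph, and there are only finitely many such balls. The complete proof is in Section \ref{structure}.

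The conditions G0, G1, G3 are those of \cite{AE}, where they are adapted from \cite{Amato}. Describing a tree-like graph by rewriting one end of a word is familiar from the work of Muller and Schupp \cite{MS} and Caucal \cite{Caucal} on context-free graphs, and our names are a version of the usual lexicographic normal forms. Words are also used to describe self-similar posets in \cite{FPZ}.

In Section \ref{constructions} we reprove the partial converse \cite[Theorem 1.2]{AE}. Its hypotheses are listed at the start of that section.

\begin{theorem}\label{B}
Every digraph $\Gamma$ satisfying P0, P1, P2, P3 is the descendant set of a countable, primitive, distance transitive digraph of infinite in-valency.
\end{theorem}

We keep the amalgamation construction of \cite{Evans,AE}, and prove directly the counting lemma which \cite{AE} takes from \cite{AET}. The main saving is in the proof of primitivity, where one lemma on pointwise stabilisers replaces the analysis of orbital digraphs. That lemma adapts a standard fact about free amalgamation, known in model theory as weak elimination of imaginaries \cite{MT,Conant}. For the link with primitivity in the case of stabilisers of finite sets, see \cite[Section 3.4]{JJ}. No result from any of these papers is assumed below.

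\subsection{Notation and terminology}\label{notation}
Digraphs have no loops or multiple edges, and a set of vertices is identified with the subdigraph it induces. Two opposite edges count as a directed cycle. We write $\out(u)$ for the set of out-vertices of $u$, and $\desc(u)$ for the set of vertices reachable from $u$ by a directed walk, including $u$ itself. If $v\in\desc(u)$, then $u$ is an \emph{ancestor} of $v$, and the \emph{distance} from $u$ to $v$ is the least length of such a walk.

A digraph $D$ is \emph{distance transitive} if, for each $n\geq0$, the group $\Aut(D)$ is transitive on the ordered pairs at distance $n$. The digraphs $\desc(u)$ are then all isomorphic, and any one of them is called \emph{the descendant set} of $D$. As in \cite{AE}, we disregard the trivial case in which $D$ has no edges. We call $D$ \emph{primitive} if $\Aut(D)$ is transitive on the vertices and preserves no equivalence relation on them except equality and the universal relation.

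Suppose $\Gamma=\desc(\alpha)$, with \emph{root} $\alpha$. The \emph{level} $\Gamma^n$ is the set of ends of directed walks of length $n$ from $\alpha$, and the \emph{ball} $\Gamma^{\leq n}$ is $\Gamma^0\cup\dots\cup\Gamma^n$. For a permutation group $G$, we write $G_a$ for the stabiliser of a point $a$ and $G_{(A)}$ for the pointwise stabiliser of a set $A$.

\section{The structure of descendant sets}\label{structure}

\subsection{Preliminaries}
For integers $m,k\geq1$, let $\G(m,k)$ be the class of digraphs $\Gamma=\desc(\alpha)$ satisfying the following conditions. We keep the labels used in \cite{AE}, whose condition G2 is not needed.
\begin{enumerate}
\item[\textbf{G0}] Every vertex has out-valency $m$, and the levels $\Gamma^n$ are pairwise disjoint.
\item[\textbf{G1}] For each $u\in\Gamma$, the digraph $\desc(u)$ is isomorphic to $\Gamma$.
\item[\textbf{G3}] If $x\in\Gamma^n$ with $n\geq k$, and $z\in\desc(x)$, then $x$ and $z$ have the same ancestors in $\Gamma^1$.
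\end{enumerate}
The least $k\geq1$ for which G3 holds is denoted by $k(\Gamma)$. Under G0 the levels are finite, and every edge goes from one level to the next. The root is the only vertex with no in-vertex, so isomorphisms between such digraphs, or between their balls, preserve roots and levels.

The two lemmas below are known; see \cite[Section 2.1]{AE} and \cite[Proposition 3.10]{CPW}. We include proofs for completeness.

\begin{lemma}\label{levels}
If $\Gamma$ satisfies G0 and $\Aut(\Gamma)$ is transitive on each level, then $\Gamma$ satisfies G3 for some $k$.
\end{lemma}

\begin{proof}
All vertices of $\Gamma^n$ have the same number $t_n\leq m$ of ancestors in $\Gamma^1$. The set of these ancestors can only grow along an edge. So $t_n$ is non-decreasing, and hence constant for $n\geq k$, say. From level $k$ onwards the set therefore does not change along an edge.
\end{proof}

\begin{lemma}\label{reduction}
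The digraph $\Gamma$ in Theorem \ref{A} lies in $\G(m,k)$ for some $k$.
\end{lemma}

\begin{proof}
Let $\Gamma=\desc(\alpha)$. If $D$ has a directed cycle of length $r$, then by edge transitivity every edge lies on one. All in-vertices of $\alpha$ are then at distance less than $r$ from $\alpha$, so there are finitely many of them. Thus under either hypothesis $D$ has no directed cycles.

Let $S_n$ be the set of vertices at distance $n$ from $\alpha$, and let $B_n=S_0\cup\dots\cup S_n$. The stabiliser of $\alpha$ is transitive on $S_n$. So if one vertex of $S_n$ had an out-vertex in $B_n$, they all would. Then every vertex of the finite set $B_n$ would have an out-vertex in $B_n$, giving a directed cycle. Hence every edge from $S_n$ ends in $S_{n+1}$, so $\Gamma^n=S_n$ for all $n$ and G0 holds. Vertex transitivity gives G1, and Lemma \ref{levels} gives G3.
\end{proof}

\subsection{Structure theory}
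By a \emph{word} we mean a finite sequence of letters from $\{1,\dots,m\}$. We write $iu$ for the letter $i$ followed by the word $u$.

\begin{proposition}\label{words}
Let $\Gamma\in\G(m,k)$. The vertices of $\Gamma$ can be identified with distinct words, those in $\Gamma^n$ having length $n$, so that whenever $iu$ is a vertex of length at least $k$, the word $u$ is a vertex and
\begin{equation}\label{rule}
\out(iu)=\{iv : v\in\out(u)\}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\Gamma^1=\{b_1,\dots,b_m\}$ and use G1 to choose isomorphisms $f_i:\Gamma\to\desc(b_i)$. Thus $f_i$ maps $\Gamma^n$ onto $\desc(b_i)\cap\Gamma^{n+1}$. We name the vertices level by level, giving the root $\alpha$ the empty word. For $x\in\Gamma^{n+1}$, take the \emph{least} $i$ such that $x\in\desc(b_i)$, and name $x$ by $i$ followed by the name of $f_i^{-1}(x)\in\Gamma^n$. A vertex named $i_1\dots i_n$ equals $f_{i_1}\cdots f_{i_n}(\alpha)$, so distinct vertices have distinct names.

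Let $x=iu$ have length at least $k$. By construction $u$ is a vertex and $x=f_i(u)$, so the out-vertices of $x$ are the $f_i(v)$ with $v\in\out(u)$. By G3, each $f_i(v)$ has the same ancestors in $\Gamma^1$ as $x$. Its least index is therefore again $i$, and its name is $iv$.
\end{proof}

\subsection{Counting isomorphism types}

\begin{theorem}\label{finite}
Each class $\G(m,k)$ contains only finitely many isomorphism types. In particular, up to isomorphism only countably many digraphs satisfy G0, G1 and G3.
\end{theorem}

\begin{proof}
Write $\Gamma\in\G(m,k)$ as a digraph of words, as in Proposition \ref{words}. For $n\geq k$, equation \eqref{rule} gives the out-vertices of the words in $\Gamma^n$ in terms of those of the words in $\Gamma^{n-1}$. So, as digraphs of words, $\Gamma^{\leq n}$ determines $\Gamma^{\leq n+1}$, and by induction $\Gamma^{\leq k}$ determines $\Gamma$. There are only finitely many digraphs whose vertices are words of length at most $k$.
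\end{proof}

\begin{corollary}\label{ball}
There is an integer $M=M(m,k)\geq1$ such that any $\Gamma,\Delta\in\G(m,k)$ with $\Gamma^{\leq M}\cong\Delta^{\leq M}$ are isomorphic.
\end{corollary}

\begin{proof}
For each $n$ there are finitely many isomorphisms $\Gamma^{\leq n}\to\Delta^{\leq n}$, and they restrict to isomorphisms of the smaller balls. If they exist for all $n$, then $\Gamma\cong\Delta$ by K\"onig's Lemma. So any two distinct isomorphism types are distinguished by all sufficiently large balls. By Theorem \ref{finite} there are finitely many pairs of types, and one radius serves for them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{reduction}, $k=k(\Gamma)$ is defined and $\Gamma\in\G(m,k)$. Put $M(\Gamma)=M=M(m,k)$. Let $\Delta$ be another descendant set as in the theorem, with $k(\Delta)=k$ and $\Delta^{\leq M}\cong\Gamma^{\leq M}$. As $M\geq1$, it has out-valency $m$. So $\Delta\in\G(m,k)$, and $\Delta\cong\Gamma$ by Corollary \ref{ball}. The finiteness statement is Theorem \ref{finite}.
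\end{proof}

\section{Constructions}\label{constructions}

We turn to Theorem \ref{B}. From Section \ref{structure} the only result we use is Lemma \ref{levels}. Conditions P0 and P1 are G0 (for some finite $m\geq1$) and G1, and the other two are as follows.
\begin{enumerate}
\item[\textbf{P2}] If $a,b\in\Gamma$ and $\desc(b)\setminus\desc(a)$ is finite, then $b\in\desc(a)$.
\item[\textbf{P3}] The group $\Aut(\Gamma)$ is transitive on each level of $\Gamma$.
\end{enumerate}
Fix $\Gamma$ satisfying P0--P3. A subset of a digraph is \emph{finitely generated (f.g.)} if it has the form $\desc(a_1)\cup\dots\cup\desc(a_r)$ with $r\geq0$. In \cite{AE}, P2 also requires each $\desc(a)\cap\desc(b)$ to be f.g.; we do not need to assume this.

An edge \emph{enters} a set $A$ if its head is in $A$ and its tail is not. Call $A$ \emph{closed} in a digraph $B\supseteq A$ if, for all $v\in B$,
\[ v\in A\iff\out(v)\subseteq A. \]
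An intersection of closed sets is closed, and a closed subset of a closed subset is closed. Let $\C$ be the class of f.g.\ digraphs in which every set $\desc(a)$ is isomorphic to $\Gamma$, is closed, and is entered by only finitely many edges. A f.g.\ subset of a member of $\C$ is again in $\C$.

\begin{lemma}\label{class}
\begin{enumerate}
\item $\Gamma\in\C$.
\item If $X,Y$ are f.g.\ subsets of $B\in\C$, then only finitely many edges enter $X$, and $X\cap Y$ is f.g.
\item Let $A\in\C$. Up to isomorphism over $A$, only countably many $B\in\C$ contain $A$ as a f.g.\ subset.
\item Let $B_1,B_2\in\C$ intersect in a subdigraph $A$ which is f.g.\ and closed in both. Their \emph{free amalgam} $F=B_1\cup B_2$, with no further edges, lies in $\C$, and $B_1,B_2$ are closed in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By P1 and P2, each $\desc(a)$ is isomorphic to $\Gamma$ and closed. We show that finitely many edges enter it by induction on the level of $a$, the case of the root being trivial. Let $b\in\Gamma^1$ be an ancestor of $a$. By Lemma \ref{levels}, G3 holds for some $k$, so every edge entering $\desc(b)$ starts in the finite set $\Gamma^{\leq k-1}$. Any other edge entering $\desc(a)$ lies within $\desc(b)\cong\Gamma$, where $a$ has smaller level.

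(2) An edge entering $X$ enters $\desc(a)$ for one of the generators $a$ of $X$. The set $X\cap Y$ is generated by those of its vertices which are generators of $Y$ or heads of edges entering $X$.

(3) Adding generators one at a time, we may assume $B=A\cup\desc(b)$. By (2), $B\setminus A$ is isomorphic to $\Gamma\setminus X$ for some f.g.\ $X\subseteq\Gamma$, and is joined to $A$ by finitely many edges. There are countably many choices for $X$ and for these edges.

(4) A vertex of $B_i$ has the same out-vertices in $F$ as in $B_i$. Each vertex of $B_2\setminus A$ has an out-vertex in $B_2\setminus A$, so $B_1$ is closed in $F$. Hence $\desc(a)$ is closed in $F$ for $a\in B_1$. An edge entering $\desc(a)$ either lies in $B_1$ or is an edge of $B_2$ entering $A$, so there are finitely many. The same holds with $B_1$ and $B_2$ exchanged.
\end{proof}

The usual Fra\"{\i}ss\'e argument now applies, as in \cite{Evans,AE}.

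\begin{proposition}\label{limit}
There is a countable digraph $D$, the union of a chain of closed subsets $D_0\subseteq D_1\subseteq\cdots$ in $\C$ with $D_0=\Gamma$, such that $G=\Aut(D)$ has the following properties.
\begin{enumerate}
\item Every isomorphism between f.g.\ closed subsets of $D$ extends to an element of $G$.
\item If $A\subseteq F$ are f.g.\ closed subsets of $D$, there is $s\in G_{(A)}$ such that $F\cap sF=A$ and $F\cup sF$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{task} for $D_n$ is a pair $(A,B)$, where $A$ is f.g.\ and closed both in $D_n$ and in $B\in\C$. We can perform it at any stage $j\geq n$, by taking $D_{j+1}$ to be the free amalgam of $D_j$ and a copy of $B$ over $A$. By Lemma \ref{class}(3), each $D_n$ has countably many tasks, up to isomorphism of $B$ over $A$. So we can arrange to perform them all. The union $D$ then satisfies:
\begin{quote}
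$(*)$ if $A$ is f.g.\ and closed both in $D$ and in $B\in\C$, then the identity on $A$ extends to an isomorphism from $B$ onto a closed subset of $D$.
\end{quote}
By $(*)$, an isomorphism between f.g.\ closed sets extends to another whose domain is any sufficiently large $D_n$. Applying this alternately to the map and to its inverse proves (1). For (2), use $(*)$ to embed over $F$, as a closed subset of $D$, the free amalgam over $A$ of $F$ and a second copy of $F$. By (1), the isomorphism from $F$ to the second copy extends to the required $s$.
\end{proof}

\begin{lemma}\label{stabilisers}
Let $A,B$ be f.g.\ closed subsets of $D$. A subgroup $H$ of $G$ which contains $G_{(A)}$ and $G_{(B)}$ contains $G_{(A\cap B)}$.
\end{lemma}

\begin{proof}
Put $C=A\cap B$ and let $g\in G_{(C)}$. We use Proposition \ref{limit}(2) twice. First take a f.g.\ closed $F\supseteq A\cup gA\cup B$ and $s\in G_{(A)}$ with $F\cap sF=A$. The set $B'=sB$ satisfies
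\[ G_{(B')}=sG_{(B)}s^{-1}\leq H,\qquad F\cap B'=s(A\cap B)=C. \]
Next take a f.g.\ closed $F'\supseteq F\cup B'$ and $t\in G_{(B')}$ with $F'\cap tF'=B'$ and $F'\cup tF'$ closed. The set $A'=tA$ satisfies
\[ G_{(A')}=tG_{(A)}t^{-1}\leq H,\qquad F'\cap A'=t(B'\cap A)=C. \]

Let $P$ be $A$ or $gA$, so that $C\subseteq P\subseteq F$. Then $P\cap A'=C$, and $P\cup A'$ meets $F'$ in the closed set $P$ and meets $tF'$ in the closed set $A'$. Each of $F'$, $tF'$ contains the out-vertices of its own vertices. So $P\cup A'$ is closed in $F'\cup tF'$, and hence in $D$.

The map $A\cup A'\to gA\cup A'$ which is $g$ on $A$ and the identity on $A'$ is thus a bijection between f.g.\ closed sets. It is an isomorphism, since no edge leaves $A$, $gA$ or $A'$. Extend it to $h\in G$. Then $h\in G_{(A')}$ and $h^{-1}g\in G_{(A)}$, so $g\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $D$ and $G$ as in Proposition \ref{limit}. Each $\desc(a)$ is closed and isomorphic to $\Gamma$. By part (1), $G$ is transitive and $G_a$ induces all automorphisms of $\desc(a)$. So $D$ is distance transitive, by P3. If $(b,a)$ is an edge of $D_0$, then part (2), with $A=\desc(a)$ and $F=D_n$, gives an in-vertex $sb$ of $a$ outside $D_n$. As $n$ is arbitrary, the in-valency is infinite.

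Now let $E$ be a class of a $G$-invariant equivalence relation, containing distinct vertices $a,b$. As there are no directed cycles, we may assume $a\notin\desc(b)$. The setwise stabiliser $H$ of $E$ contains $G_a$ and $G_b$. By Lemma \ref{stabilisers} it contains $G_{(X)}$, where $X=\desc(a)\cap\desc(b)$, and so it contains $G_{(gX)}$ for all $g\in G_a$. By Lemma \ref{class}(2), $X$ is generated by a subset of some finite ball around $a$, so there are only finitely many of these translates $gX$. Repeated use of Lemmas \ref{class}(2) and \ref{stabilisers} gives
\[ G_{(Y)}\leq H,\qquad\text{where } Y=\bigcap_{g\in G_a}gX. \]
As $Y$ is $G_a$-invariant, it is a union of levels of $\desc(a)$. As $Y$ is closed, if it contains a level then it contains all earlier ones. But $a\notin Y$, so $Y$ is empty. Therefore $H=G$ and $E=D$, and $D$ is primitive.
\end{proof}

\end{document}
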